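\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The classification of overtwisted contact structures]{A short proof of the classification of overtwisted contact structures via Lutz twists along arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Eliashberg says that an overtwisted contact structure on a closed oriented 3-manifold is determined up to isotopy by its homotopy class as a plane field. We give a short and elementary proof. Solving one scalar linear equation makes a homotopy contact away from finitely many rectangles, and a full Lutz twist along an arc absorbs the jump across each rectangle.
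\end{abstract}

\maketitle

\tableofcontents

Bennequin~\cite{Be} discovered that contact structures on a 3-manifold can be homotopic as plane fields without being isotopic. Eliashberg~\cite{El} showed that this does not happen among \emph{overtwisted} structures, those which are tangent to some embedded disk along its boundary.

\begin{thm}[Eliashberg]\label{OT}
Two positive, cooriented, overtwisted contact structures on a closed, connected, oriented 3-manifold $M$ are isotopic if and only if they are homotopic as cooriented plane fields.
\end{thm}

He also proved a version for families with a fixed overtwisted disk, which we do not treat here.

We know of three proofs of Theorem~\ref{OT}. The original one, presented in detail in~\cite[Section 4.7]{Ge}, makes a homotopy contact near the 2-skeleton of a fine triangulation, with estimates that control the characteristic foliations of the remaining holes. The holes are then joined to the overtwisted disk by families of transverse arcs and filled. Huang~\cite{Hu} gave a proof by convex surfaces. It analyzes arbitrary sequences of bypasses on $S^2\times[0,1]$, and relies on Giroux's bifurcation theory, the uniqueness of the tight ball and computations of Hopf invariants. The proof of Borman, Eliashberg and Murphy~\cite{BEM} works in all dimensions. It starts from Gromov's $h$-principle for open manifolds and reduces the holes in several stages to a universal one.

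The proof below needs no triangulation, $h$-principle, bypass or classification of tight structures, and no family of connecting arcs. From contact topology it uses the theorems of Darboux and Gray, the contact disk theorem, and the standard model of an overtwisted disk.

Several ideas are borrowed. The plan of confining the problem to holes, and filling them from an overtwisted disk through a transverse arc, is Eliashberg's, and rotating a plane field about a Legendrian vector field is a basic tool of~\cite{El,ET}. Our walls are flat relatives of the saucers of~\cite{BEM}, and Section~\ref{sec:fill} corresponds to the passage from saucers to circle models and their filling in that paper. Lemma~\ref{invariant} is a relative form of an argument of Lutz~\cite{Lu}, which also underlies Giroux's flexibility theorem~\cite{Gi}. Drawing movable overtwisted balls from an overtwisted region is an idea of~\cite{Hu}, where they come from bypass triangles. What appears to be new is the global construction of Section~\ref{sec:walls}, and the use of a ball that is lent to each wall and returned when the wall disappears.

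Section~\ref{sec:prelim} collects the standard facts and Section~\ref{sec:outline} describes the strategy. Section~\ref{sec:local} treats invariant contact forms. The three steps of the proof occupy Sections~\ref{sec:walls}, \ref{sec:fill} and~\ref{sec:ball}, and Section~\ref{sec:main} assembles them.

\section{Preliminaries}\label{sec:prelim}

All contact structures are positive and cooriented, and contact embeddings preserve coorientations. A \emph{deformation} is a smooth path of contact structures which is constant outside a compact set. Coordinates and embeddings given on a compact region are understood to extend to a neighborhood of it.

We use two kinds of local formula. In coordinates $(x,y,z)$, the plane field
\[
\xi[p]=\ker(dz-p\,dx)
\]
is contact exactly where $\p_yp>0$. In cylindrical coordinates with $r>0$, the plane field $\ker(\cos\phi\,dz+\sin\phi\,d\theta)$ is contact exactly where $\p_r\phi>0$. We call $\phi$ its \emph{angle}. Both $p$ and $\phi$ may depend on all three coordinates.

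The structure $\xi_{std}=\ker(dz+r^2d\theta)$ has angle $\arctan r^2$. A \emph{standard cylinder} is a contact embedded copy of $(\{r\le R,\ |z|\le h\},\xi_{std})$. Fix a smooth convex ball $Z\subset\R^3$, invariant under rotation about the $z$-axis and under $z\mapsto-z$, which coincides with $\{r\le1\}$ in the region $|z|\le7$. A \emph{Darboux ball} is a contact embedding of $(Z,\xi_{std})$. The contact dilations $(r,\theta,z)\mapsto(\lambda r,\theta,\lambda^2z)$ shrink $Z$ inside itself to a point, so its size and shape are only a matter of convenience.

Next fix $\phi_{ot}:[0,\infty)\to[0,2\pi)$, equal to $\arctan r^2$ near $0$, with $\phi_{ot}'>0$ for $r>0$ and $\phi_{ot}(1)=\pi$. Let $\xi_{ot}$ be the structure with angle $\phi_{ot}(r)$. Up to a change of radial coordinate, it is the usual model near an overtwisted disk. An \emph{overtwisted cylinder} is a contact embedded copy of
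\[
O_\eps=(\{r\le1+\eps,\ |z|\le\eps\},\xi_{ot}).
\]
Slicing it horizontally shows that it contains any finite number of disjoint overtwisted cylinders.

\begin{thm}[Gray; {\cite[Section 2.2]{Ge}}]\label{Gray}
On a closed manifold, the ends of a deformation are isotopic.
\end{thm}

\begin{thm}[Contact disk theorem; {\cite[Section 2.6]{Ge}}]\label{disk}
Any two Darboux balls in a connected contact manifold without boundary are related by a compactly supported contact isotopy.
\end{thm}

The third fact is the equivalence of the usual definitions of overtwistedness.

\begin{prop}[\cite{El2}; {\cite[Sections 4.5 and 4.6]{Ge}}]\label{model}
Suppose that a contact manifold contains a Legendrian unknot with $tb=0$, for example the boundary of an overtwisted disk. Then it contains $O_\eps$ for all small $\eps$.
\end{prop}

The following way of joining two cylinders is also standard. We include the argument.

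\begin{lemma}\label{join}
Let $T$ be a standard cylinder in the interior of $(N,\xi)$. Let $V\subset\Int N\setminus T$ be a connected open set containing all points just below the bottom disk of $T$, and let $O\subset V$ be an overtwisted cylinder. After a translation of $z$ on $O$, the coordinates of $O$ and $T$ extend over a thin standard cylinder which runs through $V$ from the top of $O$ to the bottom of $T$.
\end{lemma}

\begin{proof}
Prolong the axis of $O$ slightly upward and that of $T$ slightly downward. By Theorem~\ref{disk}, a compactly supported contactomorphism of $V\setminus O$ takes a small Darboux ball centered on the first prolongation to one centered on the second, matching the axes. Following the image of the first prolongation and then the second gives an immersed positively transverse arc from $O$ to $T$. A small perturbation away from its ends makes it embedded.

Extend the coordinates along this arc so that it is the $z$-axis and $\xi=\ker dz$ at its points. Choose a form $\alpha$ for $\xi$ that equals $dz+r^2d\theta$ near the ends of the arc and at all points of the arc. The linear interpolation between the two forms is contact near the arc. The vector field in Moser's proof of Theorem~\ref{Gray} vanishes wherever the forms agree. Its flow therefore exists near the arc, fixes a neighborhood of the ends, and makes the coordinates standard.
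\end{proof}

\section{Outline of the proof}\label{sec:outline}

Let $\xi_t$ be a homotopy of plane fields between two overtwisted contact structures. We may assume that it is constant on an overtwisted cylinder $O$.

\medskip
\noindent\textit{Step 1.} We rotate $\xi_t$ about a vector field tangent to it, by a small sawtooth function with large slope. The result is contact except for jumps across finitely many disjoint rectangles, called \emph{walls}. Each wall exists during an interval of time.

\medskip
\noindent\textit{Step 2.} A wall can be filled if there is an overtwisted disk next to it. We focus the Legendrian lines that cross the wall onto a transverse arc, and use the overtwisted disk to create a full Lutz twist along this arc. The jump costs an angle less than $\pi$, and the twist supplies $2\pi$.

\medskip
\noindent\textit{Step 3.} Using Step 2, we extract from $O$ overtwisted balls that are standard near their boundaries. These can be moved as freely as Darboux balls. When a wall appears we bring one next to it, and when the wall disappears we take the ball back.

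\section{Local properties of invariant contact forms}\label{sec:local}

Let $Q$ be an oriented surface without boundary. An $S^1$-invariant 1-form on $Q\times S^1$ can be written $\alpha=b\,d\theta+\beta$, with $b$ a function and $\beta$ a 1-form on $Q$. Then
\[
\alpha\wedge d\alpha=D_b(\beta)\wedge d\theta,\qquad D_b(\beta)=b\,d\beta+\beta\wedge db.
\]
The expression $D_b(\beta)$ is linear in $\beta$. If $\alpha$ is contact, then $0$ is a regular value of $b$. We call $\{b<0\}$ the \emph{negative region} of $\alpha$.

\begin{lemma}\label{invariant}
Let $\alpha_0$ be an invariant contact form on $Q\times S^1$ and let $A\subset Q$ be closed. Let $\alpha'$ be an invariant contact form over a neighborhood of $A$, equal to $\alpha_0$ outside a compact subset of $Q$. Suppose that a compactly supported isotopy of $Q$ carries the negative region of $\alpha_0$ to a region
\begin{enumerate}
\item which coincides near $A$ with the negative region of $\alpha'$, and
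\item whose boundary meets every component of $Q\setminus A$.
\end{enumerate}
Then $\ker\alpha_0$ can be deformed to an invariant contact structure that equals $\ker\alpha'$ near $A\times S^1$.
\end{lemma}

\begin{proof}
Apply the isotopy to $\alpha_0$. Near $A$, the coefficients of $d\theta$ in the two forms now have the same signs and the same regular zero set, so their ratio is smooth and positive. After multiplying $\alpha_0$ by a positive function, we may write $\alpha_0=b\,d\theta+\beta_0$ and $\alpha'=b\,d\theta+\beta'$ with the same $b$. Choose $\beta$ equal to $\beta'$ near $A$ and to $\beta_0$ outside a compact set. The set $K=\{D_b(\beta)\le0\}$ is a compact subset of $Q\setminus A$.

Let $q\in K$. By (2), some embedded arc in $Q\setminus A$ passes through $q$ and meets $\{b=0\}$ exactly once, transversely. Thicken it to a rectangle with oriented coordinates $(u,v)$ in which $b=mv$ for a positive function $m$. Take bump functions $f(u),g(v)\ge0$ such that $vg'(v)\le0$ and $fg$ is supported in the rectangle and positive at $q$. Then $\gamma_q=mfg\,du$ satisfies
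\[
D_b(\gamma_q)=m^2f\,(g-vg')\,du\wedge dv\ge0,
\]
with strict inequality at $q$. Adding to $\beta$ a large multiple of a finite sum of such forms gives $\beta_1$ with $D_b(\beta_1)>0$ everywhere. The linear path from $\beta_0$ to $\beta_1$ is the required deformation.
\end{proof}

Our isotopies will be \emph{finger moves}, which push a piece of the negative region along an embedded arc. The first application produces a full Lutz twist along an arc.

\begin{lemma}\label{twist}
Let $T=\{r\le R,\ |z|\le h\}$, $V$ and $O$ be as in Lemma~\ref{join}, and let $0<h'<h$. Let $\chi:[0,R]\to[0,1]$ be nondecreasing, equal to $0$ near $0$ and to $1$ near $R$. Then $\xi$ can be deformed to a structure with angle
\[
\arctan r^2+2\pi\chi(r)\qquad\text{on } T\cap\{|z|\le h'\}.
\]
The deformation is supported in $V\cup T$ and is constant near the side $\{r=R\}$ of $T$.
\end{lemma}

\begin{proof}
Let $C$ be the union of $O$, $T$ and the thin cylinder of Lemma~\ref{join}. The interior of $C$ minus the axis is $Q\times S^1$, where $Q$ consists of two rectangles in the $(r,z)$-plane joined by a thin strip. The contact structure is invariant, with negative region the part $r>1$ of the rectangle of $O$.

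Let $A\subset Q$ be the part $|z|\le h'$ of the rectangle of $T$, and let $\alpha'$ be the form with the stated angle near $A$. Its negative region is the vertical band where the angle lies in $(\pi,2\pi)$. Push a finger from the negative region of $O$ through the strip and along this band, stopping just beyond $A$. Its boundary meets both components of $Q\setminus A$, so Lemma~\ref{invariant} applies.
\end{proof}

\section{Making a homotopy contact away from walls}\label{sec:walls}

Put $\Pi=(-1,1)\times(-2,2)$. A \emph{box} is a set $B=\{(x,z)\in\Pi,\ |y|<c\}$ with $c>0$. A \emph{slope function} is a function $p$ on $B$ such that $\p_yp>0$, and $p=y$ for $(x,z)$ outside a compact set $S\subset\Pi$. In a family of slope functions, $S$ is taken independent of the parameter.

\begin{lemma}\label{straighten}
Let $\xi[p^+]$ and $\xi[p^-]$ be contact structures near the rectangle $W=\{|x|\le1,\ y=0,\ |z|\le3\}$. Suppose that $|p^+|\le1$ on $W$, and that $p^-=p^+$ for $(x,z)$ outside a compact subset of $(-1,1)^2$. Then a thin box can be embedded in any given neighborhood of $W$ so that
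\begin{enumerate}
\item the sign of $y$ is preserved, and the image contains the square $\{|x|,|z|<1,\ y=0\}$;
\item $\xi[p^+]$ pulls back to $\xi[y]$, and $\xi[p^-]$ to $\xi[p]$ for a slope function $p$.
\end{enumerate}
The embedding depends only on $p^+$, and does so smoothly.
\end{lemma}

\begin{proof}
For $|x|\le1$ and $|z|\le2$, solve $\ell_x=p^+(x,0,\ell)$ with $\ell(0,z)=z$. Then $\ell_z>0$ and $|\ell(x,z)-z|\le1$, so the solutions stay in $W$ and cover the square. The map $(x,y,z)\mapsto(x,y,\ell(x,z))$ pulls $\xi[p^\pm]$ back to $\xi[\tilde p^\pm]$, where
\[
\tilde p^\pm=\big(p^\pm(x,y,\ell)-\ell_x\big)/\ell_z .
\]
The function $\tilde p^+$ vanishes on $y=0$ and has positive $y$-derivative. Take it as the new $y$-coordinate.
\end{proof}

\begin{defn}\label{walldef}
A \emph{wall} in $M$ consists of an interval $[t^-,t^+]\subset(0,1)$ and smooth families, over this interval, of embeddings $\Phi_t:B\to M$ and slope functions $p_t$, with $p_t=y$ for $t$ near $t^\pm$. A \emph{homotopy with walls} is a possibly discontinuous family of plane fields $\xi_t$, $t\in[0,1]$, with finitely many walls such that
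\begin{enumerate}
\item at each time, the boxes of different walls are disjoint;
\item $\Phi_t^*\xi_t$ equals $\xi[y]$ for $y>0$ and $\xi[p_t]$ for $y\le0$;
\item $\xi_t$ is a smooth family of contact structures outside a compact subset of the union of the sets $\{(\Phi_t(x,0,z),t):(x,z)\in\Pi,\ t^-<t<t^+\}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{walls}
Let $\xi_t$ be a homotopy of plane fields between contact structures on a closed manifold $M$, constant and contact on a closed ball $O$. Then there is a homotopy with walls from $\xi_0$ to $\xi_1$ which agrees with $\xi_t$ near $O$ and whose boxes miss $O$.
\end{prop}

\begin{proof}
Write $\xi_t=\ker\alpha_t$. Choose a generic section of the dual bundle $\xi_0^*$ with no zero in $O$. Its zero set is a link $L$.

\medskip
\noindent\emph{The homotopy near $L$.} We first make every $\xi_t$ contact along $L$. In coordinates $(w,u,v)\in S^1\times D^2$ around each component, choose 2-forms
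\[
\omega_t=P_1\,du\wedge dv+P_2\,du\wedge dw+P_3\,dv\wedge dw,\qquad P_j=P_j(w,t),
\]
with $\alpha_t\wedge\omega_t>0$ along $L$. The form $\gamma_t=P_1u\,dv+(P_2u+P_3v)\,dw$ vanishes along $L$, and $d\gamma_t=\omega_t$ there. Hence $\alpha_t+\kappa(t)\gamma_t$ is contact along $L$ for a suitable $\kappa\ge0$, which vanishes for $t$ near $0$ and $1$. Cut off the added term so close to $L$ that the sum has no zeros, and call the result $\alpha_t$ again.

\medskip
\noindent\emph{A scalar equation.} The bundle over $M\times[0,1]$ formed by the $\xi_t$ is isomorphic to the pullback of $\xi_0$. So there are 1-forms $\beta_t$ whose restrictions to $\xi_t$ vanish exactly on $L$. We drop $t$ from the notation, and take $d$ in the direction of $M$. Fix a volume form $\Omega$, and define a vector field $Y$ on $M\times[0,1]$, tangent to the slices, by
\[
\alpha\wedge df\wedge\beta=(Yf)\,\Omega\qquad\text{for all functions } f.
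\]
It spans $\ker\alpha\cap\ker\beta$ on the open set $G=(M\setminus(L\cup O))\times(0,1)$. We have
\begin{equation}\label{scalar}
(\alpha+f\beta)\wedge d(\alpha+f\beta)=(Yf+c_0+c_1f+c_2f^2)\,\Omega,
\end{equation}
where the functions $c_j$ do not depend on $f$, and $c_0>0$ outside $G$.

Choose $\mu>0$ so that the compact set $K=\{c_0\le\mu\}$ lies in $G$. Choose $0<\nu\le1/2$ so that $|c_1s+c_2s^2|<\mu$ for $|s|\le\nu$. Put $C=\mu+\max|c_0|$, and take a function $g$ with compact support in $G$ such that $0\le g\le C$ and $g=C$ on $K$. By~\eqref{scalar}, the form $\alpha+f\beta$ is contact wherever
\begin{equation}\label{goal}
Yf=g\qquad\text{and}\qquad|f|\le\nu.
\end{equation}
We will solve~\eqref{goal} by a function with jumps.

\medskip
\noindent\emph{Disjoint cross-sections.} Put $\rho=\nu/(2C)$. Every point of $G$ lies in a chart $(x,y,z,t)$ of $G$, with $t$ the time, in which $Y=\p_y$ and each plane $\ker(\alpha+s\beta)$ with $|s|\le\nu$ has the form $\xi[p]$ with $|p|\le1$. Indeed, take a small flow box with $dz=\alpha$ and $dx=-\beta$ at the given point. A \emph{block} is a subset $D\times J$ of such a chart, where $J$ is a compact $y$-interval of length at most $\rho$ and
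\[
D=\{|x-x_0|\le\delta,\ |z-z_0|\le3\delta,\ |t-t_0|\le\delta\}.
\]
Its \emph{core} is the part of its interior where $|z-z_0|<\delta$. Its \emph{cross-sections} are the sets $D\times\{y\}$ with $y\in\Int J$.

We claim that $\supp g$ is covered by the cores of finitely many blocks $D_i\times J_i$ which have pairwise disjoint cross-sections $W_i=D_i\times\{y_i\}$. This is a familiar device in the study of flows; compare~\cite{Wi}. Cover $\supp g$ by finitely many sets $X\times\Int J$, where $X\times J$ is a compact product in a chart as above and $J$ has length at most $\rho$. We treat these sets in turn. For $q\in X$, the segment $\{q\}\times J$ meets the cross-sections already chosen in a finite set, since they are compact and transverse to $Y$. So for a small $D$ centered at $q$, an open interval of cross-sections of $D\times J$ misses them. The cores of finitely many such blocks cover $X\times\Int J$, and we choose their cross-sections at distinct levels of $y$. This proves the claim.

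\medskip
\noindent\emph{The sawtooth.} Write $g=\sum g_i$, where $g_i\ge0$ has compact support in the $i$-th core. On the $i$-th block put
\[
f_i^-=\int_{\min J_i}^{y}g_i\,dy,\qquad f_i^+=-\int_y^{\max J_i}g_i\,dy.
\]
Let $f_i$ be $f_i^-$ for $y\le y_i$, $f_i^+$ for $y>y_i$, and $0$ outside the block. Away from $W_i$ it is smooth and satisfies $Yf_i=g_i$. If $Y^s$ denotes the flow of $Y$, then $|f_i|$ and $|f_i^\pm|$ are bounded by $\int_{-\rho}^{\rho}g_i\circ Y^s\,ds$. The sum of these bounds over $i$ is at most $2\rho C=\nu$. Thus $f=\sum f_i$ solves~\eqref{goal} away from the $W_i$, and it has compact support in $G$.

Near $W_i$, both smooth functions $f-f_i+f_i^\pm$ solve~\eqref{goal}, by the same bound. They define contact structures $\xi[p_t^\pm]$ with $|p^\pm_t|\le1$, which extend $\ker(\alpha+f\beta)$ from the two sides of $W_i$. These agree for $(x,z,t)$ outside a compact subset of the open cube $|x-x_0|,|z-z_0|,|t-t_0|<\delta$. Use $(x-x_0)/\delta$, $y-y_i$ and $(z-z_0)/\delta$ as coordinates, which does not change $p^\pm_t$, and apply Lemma~\ref{straighten}. This gives a wall with interval $[t_0-\delta,t_0+\delta]$. Since the $W_i$ are disjoint compact subsets of $G$, thin enough boxes miss $O$ and one another. So $\ker(\alpha+f\beta)$ is the required homotopy with walls.
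\end{proof}

\section{Filling a wall}\label{sec:fill}

To remove the jump at a wall, we change the structure in the half-box $B^+=B\cap\{y\ge0\}$ so that it equals $\xi[p_t]$ near $y=0$. In the coordinates of the box, the structure to be changed does not depend on $t$.

\begin{prop}\label{fill}
Let $(N,\xi)$ be a connected contact manifold with boundary and with overtwisted interior, containing $(B^+,\xi[y])$ as an open subset. Let $p_t$, $t\in[0,1]$, be a family of slope functions with $p_t=y$ for $t$ near $0$. Then there is a deformation $\eta_t$ of $\eta_0=\xi$ such that
\begin{enumerate}
\item on a fixed neighborhood of $\p N$, it equals $\xi[p_t]$ in $B^+$ and $\xi$ outside $B^+$;
\item each $\eta_t$ is overtwisted on $\Int N$;
\item if $p_t=y$ for $t$ near $1$, then $\eta_1=\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix disjoint overtwisted cylinders $O,O'\subset\Int N$. Choose $\delta>0$ so that the set $S$ of the family $p_t$ lies in $\Pi'=\{|x|<1-\delta,\ |z|<2-7\delta\}$. Put $h=2-3\delta$ and $h'=2-4\delta$. For small $\eps<\min(\delta,c/2)$, define cylindrical coordinates $(r,\theta,w)$ by
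\[
x+i(y-\eps)=\sqrt2\,re^{i\theta},\qquad w=z-\tfrac12x(y+\eps).
\]
Then $dz-y\,dx=dw+r^2d\theta$, and $|w-z|\le2\eps$ for $0\le y\le2\eps$. The set
\[
E=\{|x|\le1-\delta,\ 0\le y\le2\eps,\ |w|\le h\}\subset B^+
\]
is a half-ball attached to $\p N$. We take $\eps$ so small that it misses $O$ and $O'$.

\medskip
\noindent\emph{Focusing the wall onto an arc.} Let $a:[0,\eps]\to[0,1]$ be nonincreasing, equal to $1$ near $0$ and to $\eps-y$ near $\eps$. Put $H(y)=\int_0^ya(s)\,ds$, and define an embedding
\[
F(x,y,z)=\Big(a(y)x,\ y,\ z+x\int_0^ys\,a'(s)\,ds\Big),\qquad(x,z)\in\Pi',\quad0\le y<\eps.
\]
It is the identity near $y=0$ and changes $z$ by at most $\eps$. Its image $\Lambda$ is therefore a wedge in $E\cap\{|w|<h'\}$, with its edge on the axis $r=0$. Integration by parts gives $F^*(dz-y\,dx)=dz-H(y)\,dx$. Define
\[
\xi_t=F_*\,\xi\big[p_t(x,H(y),z)\big]\ \text{ on }\Lambda,\qquad\xi_t=\xi\ \text{ on } N\setminus\Lambda.
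\]
The first formula gives $\xi$ for $(x,z)\notin S$, and $H'>0$. So $\xi_t$ is a smooth family of contact structures away from the segment $\{r=0,\ |w|\le h'\}$, and it satisfies (1).

Let $T=\{r\le R,\ |w|\le h\}$, with $R$ so small that $T\subset E\cap\{y>0\}$ and $a(y)=\eps-y$ on $T\cap\Lambda$. The images under $F$ of the $y$-lines are Legendrian for both $\xi$ and $\xi_t$. Inside $T$, the ratio $x/(\eps-y)$ is constant along them, hence so is $\theta$, and then so is $w$. Thus $\p_r$ is tangent to $\xi_t$ in $T$. Also, $\p_w=\p_z=F_*\p_z$ is positively transverse to $\xi_t$. Consequently $\xi_t$ has an angle $\psi_t$ on $T\cap\{r>0\}$, with
\[
|\psi_t|<\pi/2,\qquad\p_r\psi_t>0.
\]
Moreover $\psi_t=\psi_0=\arctan r^2$ on a neighborhood of $\{|w|\ge h'\}$.

\medskip
\noindent\emph{Absorbing the singular arc.} The open set $V=\Int N\setminus(E\cup O')$ is connected, and it contains $O$ and the points just below $T$. Lemma~\ref{twist} deforms $\xi$ to a structure $\xi'$ with angle $\psi_0+2\pi\chi$ on $T'=T\cap\{|w|\le h'\}$. Nothing changes on $E\setminus T$, on $O'$, near $\p N$, or near the side of $T$. On $T'$ consider the angle
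\[
\phi_t=(1-\chi)\,\psi_0+\chi\,(\psi_t+2\pi).
\]
It is standard near the axis, and for $r>0$
\[
\p_r\phi_t=(1-\chi)\,\p_r\psi_0+\chi\,\p_r\psi_t+\chi'\,(2\pi+\psi_t-\psi_0)>0.
\]
So it defines a contact structure on $T'$, equal to $\xi_t$ near the side and to $\xi'$ near the top and bottom. Extend it by $\xi_t$ on $E\setminus T$ and by $\xi'$ on the rest of $N$.

The resulting family satisfies (1) and (2), and it equals $\xi'$ at all times when $p_t=y$. During an initial interval of such times, we run the deformation from $\xi$ to $\xi'$ instead. In case (3), we also run it backward during a final interval.
\end{proof}

\section{Movable overtwisted balls}\label{sec:ball}

\begin{prop}\label{ball}
For each model $O=O_\eps$ there are a contact structure $\tau$ on $O$, equal to $\xi_{ot}$ near $\p O$, and an overtwisted contact structure $\sigma$ on $Z$, equal to $\xi_{std}$ near $\p Z$, with the following property. Suppose that a closed connected contact manifold $(M,\xi)$ contains $O$ and a Darboux ball $e:Z\to M\setminus O$. Then replacing $\xi$ by $\tau$ on $O$ and by $e_*\sigma$ on $e(Z)$ does not change its isotopy class.
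\end{prop}

\begin{proof}
Rescale the coordinates of $O$ by a contact dilation, so that $Z$ lies in the interior of the region where $\xi_{ot}=\xi_{std}$.

\medskip
\noindent\emph{Claim: A deformation supported in $\Int O$ takes $\xi_{ot}$ to a structure $\xi'$ which equals $\xi_{std}$ near $\p Z$ and is overtwisted in $\Int Z$.}

\medskip
Let $k_0(z)$ be a bump function with values in $[0,2]$ and support in $(-2,2)$, such that $1$ is a regular value and $\{k_0>1\}$ is a nonempty interval. Near $\p Z$ consider the contact form $\alpha'=dz+(r^2-k_0)\,d\theta$. Write $\Int O$ minus the axis as $Q\times S^1$, and let $A\subset Q$ be the arc that generates $\p Z$. Choose an invariant form for $\xi_{ot}$ that equals $dz+r^2d\theta$ near $Z$. Near $A$, the negative region of $\alpha'$ is a band that crosses $A$ once. Push a finger from the negative region of $O$ along this band into $Z$. Lemma~\ref{invariant} then deforms $\xi_{ot}$ to an invariant structure equal to $\ker\alpha'$ near $\p Z$.

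Both sides of $\p Z$ are now overtwisted. For the outside, note that nothing has changed near the top of $O$. For the inside, take an arc of $\{b=0\}$ in $\Int Z$. The circles over it are Legendrian unknots in $Z$, and they sweep out an annulus transverse to the contact structure, since $\beta\wedge db\ne0$ there. Being coaxial, they are unlinked from one another. So they have $tb=0$, and Proposition~\ref{model} applies.

It remains to remove $k_0$. Choose $u:S^1\to[0,1]$ with $1-u$ supported in $|\theta|<2$ and $u$ supported in $|\theta-\pi|<2$. Move a function $k(\theta,z)$ along straight lines in two stages, from $k_0$ to $uk_0$ and then to $0$, pausing at the start of each stage. The forms $dz+(r^2-k)\,d\theta$ are contact near $\p Z$. In the first stage, their kernels are $\xi[p]$ in the following coordinates $(x,y,z')$:
\begin{align*}
(x,y,z')&=(-\theta/2,\ r-1,\ z/2),& p&=r^2-k&&\text{for the outside of } Z,\\
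(x,y,z')&=(\theta/2,\ 1-r,\ z/2),& p&=k-r^2&&\text{for the inside of } Z.
\end{align*}
In both cases the rectangle $W$ of Lemma~\ref{straighten} lies in $\p Z$, we have $|p|\le1$ on it, and $p$ varies only over a compact subset of $|x|,|z'|<1$. Apply that lemma with $p^+$ the initial function and $p^-$ the varying one. Then apply Proposition~\ref{fill} to $N=\Int O\setminus\Int Z$ and to $N=Z$. The two deformations equal $\ker(dz+(r^2-k)\,d\theta)$ near $\p Z$, so they fit together, and both sides stay overtwisted. The second stage is the same with $\theta-\pi$ in place of $\theta$. This proves the claim.

\medskip
Let $\sigma=\xi'|_Z$, and let $\tau$ be $\xi'$ on $O\setminus Z$ and $\xi_{std}$ on $Z$. Let $\xi''$ be obtained from $\xi$ by putting $\tau$ on $O$. Both the inclusion $e_0:Z\to O$ and $e_1=e$ are Darboux balls of $(M,\xi'')$. Theorem~\ref{disk} joins them by a path $e_s$ of Darboux balls. Replacing $\xi''$ by $(e_s)_*\sigma$ on $e_s(Z)$ gives a path of contact structures. It starts at $\xi$ with $\xi'$ put on $O$, which is a deformation of $\xi$ by the claim, and it ends at the structure in the statement. Theorem~\ref{Gray} completes the proof.
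\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{OT}]
Isotopic structures are clearly homotopic. Conversely, let $\xi_0$ and $\xi_1$ be overtwisted and homotopic. By Proposition~\ref{model}, each contains a copy of the same $O_\eps$. Any two orientation-preserving embeddings of a ball in $M$ are ambient isotopic. So after an isotopy of $\xi_1$, the two structures agree near a common overtwisted cylinder $O$. Over a slightly larger ball, a homotopy from $\xi_0$ to $\xi_1$ is then a loop in the space of plane fields on a ball. This space is homotopy equivalent to $S^2$, so the loop is contractible. By homotopy extension, we may take the homotopy constant near $O$.

Proposition~\ref{walls} gives a homotopy with walls $\xi_t$ from $\xi_0$ to $\xi_1$, constant near $O$, whose boxes miss $O$. Denote the walls by $([t_i^-,t_i^+],\Phi_t^i,p_t^i)$ and their boxes by $B_i$, for $1\le i\le n$. Choose disjoint overtwisted cylinders $O_1,\dots,O_n\subset O$, and let $\tau_i,\sigma_i$ be given by Proposition~\ref{ball}.

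In $(B_i^+,\xi[y])$ fix a Darboux ball disjoint from $\{y=0\}$, and put $\sigma_i$ on it. The resulting contact manifold $N_i$ is connected, has overtwisted interior, and still contains a thinner half-box. Proposition~\ref{fill} gives a deformation $\eta_t^i$ on $N_i$, for $t\in[t_i^-,t_i^+]$. It begins and ends at the structure of $N_i$, equals $\xi[y]$ outside a compact set, and equals $\xi[p_t^i]$ near $y=0$.

Define $\zeta_t$ by making two changes to $\xi_t$ for every $i$ with $t_i^-<t<t_i^+$: put $\tau_i$ on $O_i$, and put $(\Phi_t^i)_*\eta_t^i$ on $\Phi_t^i(B_i^+)$. All these regions are disjoint, and the second change removes the jump at the $i$-th wall. Hence every $\zeta_t$ is a smooth contact structure on $M$, with $\zeta_0=\xi_0$ and $\zeta_1=\xi_1$.

The times $t_i^\pm$ cut $[0,1]$ into finitely many intervals. On the interior of each, $\zeta_t$ is a smooth family which extends smoothly to the endpoints, so its isotopy class is constant by Theorem~\ref{Gray}. At an endpoint $t_*$, each one-sided limit is obtained from $\zeta_{t_*}$ by putting $\tau_i$ on $O_i$ and $\sigma_i$ on a Darboux ball in the $i$-th box, for some of the walls that begin or end at $t_*$. By Proposition~\ref{ball}, applied to these walls one at a time, the limit is isotopic to $\zeta_{t_*}$. Therefore $\xi_0$ is isotopic to $\xi_1$.
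\end{proof}

\end{document}
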